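\documentclass[12pt]{amsart}

\usepackage[left=3.2cm,top=3.2cm,right=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\pL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qnr}{Q_{\mathrm{nr}}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vx}{\bm{\xi}}
\newcommand{\ve}{\bm{\eta}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pf}{Pf}

\title[Matroidal strata and lines of maximal degree]{Matroidal strata of the $E_6$-Grassmannian and lines of maximal degree}
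\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corey showed that the matroidal strata of the $E_6$-Grassmannian are open subschemes of tori, nonempty in every characteristic, apart from one Weyl group orbit of empty strata. The proof uses a computer classification of the $(E_6,P_6)$--matroids and Gr\"obner bases over $\Z$. We give a short proof that needs neither. It takes place in a single chart, at a line of the matroid that meets as many of its other lines as possible.
\end{abstract}

\maketitle

\section{Introduction}

The $E_6$-Grassmannian $E_6/P_6\subseteq\mathbb P^{26}$, or Cayley plane, has one homogeneous coordinate for each of the $27$ lines on a smooth cubic surface. The lines whose coordinates are nonzero at a given point form a Coxeter matroid~\cite{BGW}, and fixing this matroid $Q$ defines a stratum $\cM_Q$. For ordinary Grassmannians this decomposition is due to Gelfand, Goresky, MacPherson and Serganova~\cite{GGMS}, and for spinor varieties it is studied in~\cite{CoreySpinor}. The relation between minuscule Coxeter matroids and the quadrics defining these varieties was developed by Calvert, Dermenjian, Fink and Smith~\cite{CDFS} and by Gross, K\"uhn and Luber~\cite{GKL}.

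\subsection{Matroidal strata of the \texorpdfstring{$E_6$}{E6}-Grassmannian}

Corey~\cite[Thm.~3.6]{Corey} determined the structure of the strata in type $E_6$. There is one matroid $\Qnr$, up to symmetry, whose stratum is empty. All remaining strata are open subschemes of tori over $\Z$ and have points over every infinite field. The proof in~\cite{Corey}, the only one we know of, rests on three computations. The first sorts the $1\,335\,373$ matroids into $230$ orbits. The second finds, for every orbit except that of a matroid $Q_1$, a chart in which the equations can be solved one at a time. The third uses Gr\"obner bases over $\Z$ to show that the fibers are nonempty.

We prove the full theorem (Theorem~\ref{thm:main}) by hand and without a list of matroids. The framework of \S\S\ref{sec:matroids}--\ref{sec:strata} comes from~\cite{Corey}: the charts, the labeled graphs, the leaf orders, the two special matroids, and the role of the minors of a $2\times3$ matrix. We reprove what we need of it, and assume only classical facts about the $27$ lines and the invariant cubic. The orbit counts and the tropical results of~\cite{Corey} are neither used nor reproved.

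\subsection{The choice of a chart}

The new ingredient is a rule for choosing the chart: take a line $y\in Q$ that meets as many lines of $Q$ as possible, with one tie-break. Comparing $y$ with the lines skew to it gives an inequality, \eqref{eq:degree} below. Unless $Q$ is equivalent to $Q_1$, this inequality forces the equations of the stratum to be among
\[
	\va\cdot\ve=0,\qquad \va\cdot\vx=0,\qquad \vb\cdot\ve=0,
\]
where $\va,\vb,\vx,\ve$ are vectors of length four with prescribed supports (Proposition~\ref{prop:skew} and Lemma~\ref{lem:three}). These equations are solved one vector at a time. Linear algebra then shows that they force an unwanted coordinate to vanish only for $\Qnr$ (Proposition~\ref{prop:nonzero}).

\section{Coxeter \texorpdfstring{$(E_6,P_6)$}{(E6,P6)}--matroids}
\label{sec:matroids}

We recall the classical configuration; see~\cite{Coxeter} and \cite[Ch.~8--9]{Dolgachev}. The set $\pL$ of lines consists of $a_i$, $b_i$ and $c_{ij}=c_{ji}$, for distinct $i,j\in\{1,\dots,6\}$. The \emph{tritangent planes} are the triples $\{a_i,b_j,c_{ij}\}$ and $\{c_{ij},c_{kl},c_{mn}\}$, where different letters stand for different indices. Two distinct lines \emph{meet} if some tritangent plane contains both, and are \emph{skew} otherwise. For $y\in\pL$, let $\lozenge(y)$ be the set of $10$ lines meeting $y$, and $N(y)$ the set of $16$ lines skew to $y$.

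The lines are identified with the weights of a minuscule representation of $E_6$. Roots have squared length $2$, and the difference of two meeting lines has squared length $4$. The set $\lozenge(y)$ is the vertex set of a facet of $\conv(\pL)$. This facet is a cross-polytope, and its five \emph{antipodal pairs} are the pairs that complete $y$ to a tritangent plane. Lines from different antipodal pairs are skew.

The Weyl group $W(E_6)$ is transitive on $\pL$. It contains the permutations of the six indices and the involution that exchanges $a_i$ with $b_i$ for all $i$. The stabilizer of $y$ is $W(D_5)$, acting on the cross-polytope by signed permutations with an even number of sign changes. In particular, it is transitive on ordered triples of pairwise skew lines of $\lozenge(y)$. Two subsets of $\pL$ are \emph{equivalent} if they lie in the same $W(E_6)$-orbit.

\begin{definition}
A nonempty set $Q\subseteq\pL$ is an \emph{$(E_6,P_6)$--matroid}, or simply a \emph{matroid}, if each edge of $\conv(Q)$ is parallel to a root.
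\end{definition}

We use this definition only through the following exchange property. It is the easy direction of a known characterization; see \cite{CDFS,GKL} and \cite[Thm.~2.4]{Corey}, whose argument we follow.

\begin{lem}
\label{lem:exchange}
Let $Q$ be a matroid and $w\in\pL$. If $Q$ contains one antipodal pair of $\lozenge(w)$, then it contains a second.
\end{lem}

\begin{proof}
Suppose that $\{x,x'\}$ is the only such pair. Choose affine coordinates on the facet so that $\lozenge(w)=\{\pm e_1,\dots,\pm e_5\}$, $\{x,x'\}=\{\pm e_1\}$ and $Q\cap\lozenge(w)\subseteq\{\pm e_1,e_2,\dots,e_5\}$. On the face $\conv(Q\cap\lozenge(w))$ of $\conv(Q)$, the sum of the last four coordinates is minimal exactly on $[x,x']$. So this segment is an edge, and $x-x'$ is $\sqrt2$ times a root. This is impossible, as both vectors lie in the weight lattice.
\end{proof}

The two special matroids of~\cite{Corey} are
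\[
	Q_1=\pL\setminus\{c_{ij}: i\le 3<j\},\qquad \Qnr=Q_1\cup\{c_{14}\}.
\]

\section{Matroidal strata of the \texorpdfstring{$E_6$}{E6}-Grassmannian}
\label{sec:strata}

\subsection{Equations and charts}

We use the name of a line also for the corresponding coordinate on $\mathbb P^{26}_\Z$. Let $C$ be the alternating $6\times6$ matrix with $C_{ij}=c_{ij}$ for $i<j$. The scheme $E_6/P_6$ is defined by the $27$ partial derivatives of Cartan's invariant cubic
\[
	D=\sum_{i<j}c_{ij}(a_ib_j-a_jb_i)+\Pf(C).
\]
It is classical that every element of $W(E_6)$ lifts to a signed permutation of the coordinates preserving $D$; see~\cite{Lurie} for a treatment over $\Z$. It therefore suffices to describe the chart $U_y=\{y\ne0\}$ for
\[
	y=c_{56}.
\]
Put $\xi_i=c_{i5}$ and $\eta_i=c_{i6}$ for $1\le i\le4$. Then $N(y)$ consists of the entries of the vectors $\va=(a_1,\dots,a_4)$, $\vb=(b_1,\dots,b_4)$, $\vx=(\xi_1,\dots,\xi_4)$ and $\ve=(\eta_1,\dots,\eta_4)$. The antipodal pairs of $\lozenge(y)$ are
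\[
	\{a_5,b_6\},\quad\{a_6,b_5\},\quad\{c_{12},c_{34}\},\quad\{c_{13},c_{24}\},\quad\{c_{14},c_{23}\}.
\]
Set $y=1$. For $v\in\lozenge(y)$, the derivative of $D$ with respect to the antipode of $v$ is $\pm(v-g_v)$, where
\begin{equation}
\label{eq:g}
\begin{gathered}
	g_{a_5}=-\va\cdot\ve,\qquad g_{a_6}=\va\cdot\vx,\qquad
	g_{b_5}=-\vb\cdot\ve,\qquad g_{b_6}=\vb\cdot\vx,\\
	g_{c_{kl}}=(\xi_k\eta_l-\xi_l\eta_k)+(-1)^{i+j}(a_ib_j-a_jb_i),
\end{gathered}
\end{equation}
with $\{i,j,k,l\}=\{1,2,3,4\}$, $i<j$ and $k<l$.

\begin{lem}
\label{lem:chart}
The chart $U_y$ is the graph of the map $(g_v)\colon\A^{16}_\Z\to\A^{10}_\Z$.
\end{lem}

\begin{proof}
The chart is contained in the graph. So it is enough to show that, over any commutative ring, every value of $(\va,\vb,\vx,\ve)$ is attained on $U_y$.

First let $\vx=\ve=0$, and put $v=g_v$ for $v\in\lozenge(y)$. For $i\le4$, the derivatives of $D$ with respect to $\xi_i$ and $\eta_i$ vanish term by term, and those with respect to $a_i$ and $b_i$ are $3\times3$ determinants with a repeated row. The derivative with respect to $y$ is the Pl\"ucker relation among the minors $a_ib_j-a_jb_i$. So this point lies on $U_y$.

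Next, $\gamma\in\mathrm{SL}_6$ preserves $D$ when it acts by $C\mapsto\gamma C\gamma^T$ and by $(\gamma^T)^{-1}$ on the columns $(a_1,\dots,a_6)^T$ and $(b_1,\dots,b_6)^T$. The matrices $\gamma=\left(\begin{smallmatrix}I_4&*\\0&I_2\end{smallmatrix}\right)$ fix $y$, $\va$ and $\vb$, and translate $(\vx,\ve)$ arbitrarily.
\end{proof}

An \emph{edge} will now mean a pair of meeting lines of $N(y)$. Each edge is a monomial of exactly one $g_v$, and we call $v$ its \emph{label}. The following table, in which $\{i,j,k,l\}=\{1,2,3,4\}$, lists the five edges at each $u\in N(y)$. Their labels are exactly the lines of $\lozenge(y)$ that are skew to $u$.
\begin{center}
\begin{tabular}{c|l|l}
	\toprule
	$u$ & lines of $N(y)$ meeting $u$ & labels, in the same order\\
	\midrule
	$a_i$ & $b_j,\ b_k,\ b_l,\ \xi_i,\ \eta_i$ & $c_{kl},\ c_{jl},\ c_{jk},\ a_6,\ a_5$\\
	$b_i$ & $a_j,\ a_k,\ a_l,\ \xi_i,\ \eta_i$ & $c_{kl},\ c_{jl},\ c_{jk},\ b_6,\ b_5$\\
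	$\xi_i$ & $\eta_j,\ \eta_k,\ \eta_l,\ a_i,\ b_i$ & $c_{ij},\ c_{ik},\ c_{il},\ a_6,\ b_6$\\
	$\eta_i$ & $\xi_j,\ \xi_k,\ \xi_l,\ a_i,\ b_i$ & $c_{ij},\ c_{ik},\ c_{il},\ a_5,\ b_5$\\
	\bottomrule
\end{tabular}
\end{center}

\subsection{The equations of a stratum}

\begin{definition}
For a matroid $Q$, the \emph{stratum} $\cM_Q$ is the subscheme of $E_6/P_6$ on which the coordinates outside $Q$ vanish and those in $Q$ are invertible. The matroid is \emph{realizable} over a field $\K$ if $\cM_Q(\K)\ne\varnothing$.
\end{definition}

Equivalent matroids have isomorphic strata. Let $y\in Q$ and put $S=Q\cap N(y)$. From now on, the variables outside $S$ are set to zero in each $g_v$, so the monomials of $g_v$ are the edges in $S$ with label $v$. Let $E_y$ be the set of $v\in\lozenge(y)\setminus Q$ with $g_v\ne0$.

If $w$ is the antipode of $v$ in $\lozenge(y)$, then the antipodal pairs of $\lozenge(w)$ are $\{y,v\}$ and the four edges labeled $v$. Lemma~\ref{lem:exchange} therefore gives:
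\begin{equation}
\label{eq:labels}
\begin{gathered}
	\text{each $v\in Q\cap\lozenge(y)$ labels at least one edge in $S$,}\\
	\text{each $v\in E_y$ labels at least two edges in $S$.}
\end{gathered}
\end{equation}
Let $V\subseteq\Gm^S$ be the closed subscheme defined by the $g_v$ with $v\in E_y$. By Lemma~\ref{lem:chart}, $\cM_Q$ is the open subscheme of $V$ on which $g_v$ is invertible for all $v\in Q\cap\lozenge(y)$.

A \emph{leaf order} is an ordering of $E_y$ in which each $g_v$ contains a variable that appears in none of the later ones. This restates the definition in~\cite{Corey} in terms of polynomials.

\begin{lem}
\label{lem:leaf}
If $E_y$ has a leaf order, then $V$, and hence $\cM_Q$, is isomorphic over $\Z$ to a possibly empty open subscheme of $\Gm^{|S|-|E_y|}$.
\end{lem}

\begin{proof}
The first equation has the form $uu'=h$, where the variable $u$ appears neither in $h$ nor in a later equation. Forgetting $u$ identifies $V$ with the open set $h\ne0$ in the subscheme of $\Gm^{S\setminus\{u\}}$ defined by the later equations. Now use induction.
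\end{proof}

\begin{ex}
\label{ex:special}
For both $Q_1$ and $\Qnr$, the chart at $y=c_{56}$ has
\[
	S=\{a_1,\dots,a_4,\ b_1,\dots,b_4,\ \xi_4,\eta_4\}.
\]
The first four polynomials in \eqref{eq:g} are monomials, and $g_{c_{kl}}=\pm(a_ib_j-a_jb_i)$. The equations $g_{c_{24}}=g_{c_{34}}=0$ say that $(b_1,b_2,b_3)=\lambda(a_1,a_2,a_3)$ for a unit $\lambda$. They imply $g_{c_{14}}=0$, so $\cM_{\Qnr}$ is empty. For $Q_1$, the scheme $V$ is the torus with coordinates $a_1,\dots,a_4,b_4,\xi_4,\eta_4,\lambda$. The three remaining minors are $a_i(b_4-\lambda a_4)$ with $i\le3$. Hence $\cM_{Q_1}$ is the open subscheme $b_4\ne\lambda a_4$ of $\Gm^8$, and all its fibers are nonempty.
\end{ex}

\begin{thm}[{Corey \cite[Thm.~3.6]{Corey}}]
\label{thm:main}
The stratum of a matroid equivalent to $\Qnr$ is empty. For every other $(E_6,P_6)$--matroid $Q$, the stratum $\cM_Q$ is isomorphic over $\Z$ to an open subscheme of a split torus, and all fibers of $\cM_Q\to\operatorname{Spec}\Z$ are nonempty. Consequently $\cM_Q$ is smooth, irreducible and rational, and $Q$ is realizable over every infinite field. For any $y\in Q$ such that $E_y$ has a leaf order, the fibers have dimension $|Q\cap N(y)|-|E_y|$.
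\end{thm}

\section{The chart at a line of maximal degree}
\label{sec:proof}

Let $Q$ be a matroid. The \emph{degree} $\deg u$ of $u\in Q$ is the number of lines of $Q$ that meet $u$. Choose $y\in Q$ of maximal degree. Among such lines choose, if possible, one that is the only line of $Q$ in some tritangent plane. After applying an element of $W(E_6)$ we have $y=c_{56}$, and we remain free to apply the stabilizer of $y$.

For $u\in S$, let $\sigma(u)$ be the number of lines of $S$ that meet $u$, and let $\tau(u)$ be the number of lines of $Q\cap\lozenge(y)$ that are skew to $u$. These count the members of $Q$ in the second and third columns of the table. Since $\deg u=\sigma(u)+\deg y-\tau(u)$, we obtain
\begin{equation}
\label{eq:degree}
	\sigma(u)\le\tau(u)\qquad\text{for all }u\in S,
\end{equation}
with equality exactly when $u$ also has maximal degree.

Either $E_y$ contains three pairwise skew lines, or it lies in two tritangent planes through $y$. We take these cases in turn.

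\subsection{Three skew lines}

Any three pairwise skew lines of $\lozenge(y)$ can be moved to $c_{14},c_{24},c_{34}$. Six of the twelve edges with these labels form the hexagon
\[
	H=(a_1,\ b_2,\ a_3,\ b_1,\ a_2,\ b_3),
\]
in which opposite edges have the same label. The other six, which we call \emph{spokes}, are $\xi_i\eta_4$ and $\eta_i\xi_4$ for $i\le3$, with label $c_{i4}$. The only cycle formed by these twelve edges is $H$. The configuration is preserved by permuting the indices $1,2,3$, by exchanging $a$ with $b$, and by exchanging the indices $5$ and $6$.

\begin{prop}
\label{prop:skew}
If $E_y$ contains three pairwise skew lines, then $Q$ is equivalent to $Q_1$.
\end{prop}

\begin{proof}
We may assume $c_{14},c_{24},c_{34}\in E_y$. By \eqref{eq:labels}, each of them labels at least two edges in $S$. Call a vertex of $H$ a \emph{corner} if it and its two neighbors in $H$ all lie in $S$.

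\smallskip
\emph{Step 1: there is a corner.}
Otherwise $S$ contains at most two edges of $H$, and if it contains two, they are opposite. If $\xi_4$ or $\eta_4$ lies in $S$, it has $\tau\le2$, so $S$ contains at most four spokes by \eqref{eq:degree}. Six edges are needed. Hence, after permuting $1,2,3$, the set $S$ contains the edges $a_1b_2$ and $a_2b_1$ and the four spokes labeled $c_{14}$ or $c_{24}$. By \eqref{eq:degree}, no further line of $S$ meets $\xi_4$ or $\eta_4$, so $a_4,b_4,\xi_3,\eta_3\notin S$. Then $c_{23}$ labels no edge in $S$, so $c_{23}\notin Q$ and $\tau(a_1)\le2$. But $a_1$ meets $b_2,\xi_1,\eta_1\in S$, contradicting \eqref{eq:degree}.

\smallskip
\emph{Step 2: if $a_i$ or $b_i$ is a corner, then $\xi_i,\eta_i\notin S$.}
Suppose not. By symmetry, $b_2$ is a corner and $S$ contains $\xi_2$ or $\eta_2$. Then $3\le\sigma(b_2)\le\tau(b_2)\le3$. It follows that $b_5,b_6,c_{13}\in Q$, that $a_4\notin S$, that only one of $\xi_2,\eta_2$ lies in $S$, and that $b_2$ has maximal degree.

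Now $b_2$ is the only line of $Q$ in the plane $\{a_4,b_2,c_{24}\}$. By the choice of $y$, some antipodal pair of $\lozenge(y)$ is disjoint from $Q$. It must be $\{c_{14},c_{23}\}$ or $\{c_{12},c_{34}\}$. Exchanging $1$ and $3$ if necessary, we have $c_{23}\notin Q$, so $\tau(a_1)\le2$. Since $a_1$ meets $b_2$, at most one of the four lines $b_3,b_4,\xi_1,\eta_1$ lies in $S$.

By \eqref{eq:labels}, $S$ contains an edge labeled $c_{14}$ other than $a_3b_2$, and an edge labeled $c_{13}$. As $a_4\notin S$, it thus contains an edge from each of the lists
\[
	a_2b_3,\ \ \xi_1\eta_4,\ \ \eta_1\xi_4
	\qquad\text{and}\qquad
	a_2b_4,\ \ \xi_1\eta_3,\ \ \eta_1\xi_3 .
\]
These two edges must use the same one of the four lines. Exchanging $5$ and $6$ if necessary, we get $\xi_1,\eta_3,\eta_4\in S$ and $b_3,b_4,\eta_1\notin S$. Among the edges labeled $c_{24}$, the set $S$ contains at most one spoke and does not contain $a_1b_3$, so it contains $a_3b_1$. Thus $\xi_1$ meets $a_1,b_1,\eta_3,\eta_4\in S$. As $\tau(\xi_1)\le4$, the inequality \eqref{eq:degree} forces $\eta_2\notin S$ and $c_{12}\in Q$. But $S$ contains none of the edges $\xi_1\eta_2$, $\eta_1\xi_2$, $a_3b_4$, $a_4b_3$ labeled $c_{12}$, contradicting \eqref{eq:labels}.

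\smallskip
\emph{Step 3: $Q=Q_1$.}
Say $b_2$ is a corner. By Step~2, $S$ contains no spoke labeled $c_{24}$, so it contains $a_1b_3$ and $a_3b_1$. Then $a_1$ is a corner, and in the same way $S$ contains $a_2b_3$. Hence $H\subseteq S$, and Step~2 gives $\xi_i,\eta_i\notin S$ for all $i\le3$.

The only edges in $S$ that $a_5$ and $a_6$ can now label are $a_4\eta_4$ and $a_4\xi_4$. Since $\tau(a_1)\ge\sigma(a_1)\ge2$, one of $a_5,a_6$ lies in $Q$, and so $a_4\in S$. By symmetry $b_4\in S$. Every vertex of $H$ then has $\sigma=3$, so \eqref{eq:degree} puts all of $a_5,a_6,b_5,b_6,c_{12},c_{13},c_{23}$ in $Q$. Finally, $a_5,a_6\in Q$ gives $\eta_4,\xi_4\in S$.
\end{proof}

The same hexagon detects the matroid $\Qnr$.

\begin{lem}
\label{lem:hexagon}
Consider three pairwise skew lines of $\lozenge(y)$, exactly one of which lies in $Q$. If the edges in $S$ with these labels are precisely the six edges of a hexagon, then $Q$ is equivalent to $\Qnr$.
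\end{lem}

\begin{proof}
We may assume that the lines are $c_{14}\in Q$ and $c_{24},c_{34}\notin Q$. Then $S$ contains $H$ and no spoke. The antipodal pairs of $\lozenge(a_4)$ are
\[
	\{b_1,c_{14}\},\quad\{b_2,c_{24}\},\quad\{b_3,c_{34}\},\quad\{b_5,\xi_4\},\quad\{b_6,\eta_4\}.
\]
The first lies in $Q$, so by Lemma~\ref{lem:exchange} one of the last two does, say $\{b_5,\xi_4\}$. Then $b_5$ labels an edge $b_i\eta_i$ in $S$, and $i=4$ because $S$ contains no spoke. Thus $b_4,\xi_4,\eta_4\in S$, and by symmetry $a_4\in S$. Again because it contains no spoke, $S$ is the set in Example~\ref{ex:special}. Each of $a_5,a_6,b_5,b_6$ labels exactly one edge in $S$, so it lies in $Q$ by \eqref{eq:labels}.

Finally, for $i\le3$, Lemma~\ref{lem:exchange} at $a_i$ says that the number of $j\le4$ with $c_{ij}\in Q$ is not one. For $i=1$ this puts $c_{12}$ or $c_{13}$ in $Q$. For $i=2,3$ it shows that $Q$ contains all or none of $c_{12},c_{13},c_{23}$. Hence $Q=\Qnr$.
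\end{proof}

\subsection{Two tritangent planes}

Suppose now that $E_y$ lies in two antipodal pairs of $\lozenge(y)$. We move these pairs to $\{a_5,b_6\}$ and $\{a_6,b_5\}$. Let $I_a=\{i\le4:a_i\in S\}$ be the support of $\va$, and define $I_b$, $I_\xi$, $I_\eta$ likewise.

\begin{lem}
\label{lem:three}
If $a_5,a_6,b_5\in E_y$, then $b_6\notin E_y$ and $I_b\cap I_\xi\ne I_a\cap I_\eta$.
\end{lem}

\begin{proof}
By \eqref{eq:labels}, each of $I_a\cap I_\eta$, $I_a\cap I_\xi$ and $I_b\cap I_\eta$ has at least two elements, and both claims hold if $|I_b\cap I_\xi|\le1$. So we may assume $1,2\in I_b\cap I_\xi$. For $i\in I_a\cap I_\eta$, adding the inequalities \eqref{eq:degree} at $a_i$ and $\eta_i$ gives
\[
	2+|I_b|+|I_\xi|\ \le\ \bigl|Q\cap\{c_{kl}:k<l\le4\}\bigr|\ \le\ 6 .
\]
Hence $I_b=I_\xi=\{1,2\}$ and all six lines $c_{kl}$ lie in $Q$. In particular $1,2\in I_a\cap I_\eta$. Since $c_{13}$ and $c_{14}$ label edges in $S$,
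\[
	(3\in I_\eta\ \text{ or }\ 4\in I_a)\qquad\text{and}\qquad(4\in I_\eta\ \text{ or }\ 3\in I_a).
\]
On the other hand, \eqref{eq:degree} at $b_1$ and at $\xi_1$ shows that $|I_a|$ and $|I_\eta|$ are at most $3$, and at most $2$ if $b_6\notin Q$. Therefore $b_6\in Q$, and $I_a=I_\eta$ is $\{1,2,3\}$ or $\{1,2,4\}$.
\end{proof}

So $E_y$ omits at least one of the four lines. Applying the stabilizer of $y$ once more, we may assume that it omits $b_6$.

\begin{prop}
\label{prop:nonzero}
Suppose that $E_y\subseteq\{a_5,a_6,b_5\}$, and let $\K$ be an infinite field. Then $V(\K)\ne\varnothing$. If $g_v$ vanishes on $V(\K)$ for some $v\in Q\cap\lozenge(y)$, then $Q$ is equivalent to $\Qnr$.
\end{prop}

\begin{proof}
The points of $V(\K)$ are obtained by choosing four vectors with the prescribed supports, as follows. Choose $\va$ freely. Then choose $\ve$, subject to $\va\cdot\ve=0$ if $a_5\in E_y$. Then choose $\vx$ and $\vb$ independently, subject to $\va\cdot\vx=0$ if $a_6\in E_y$ and to $\vb\cdot\ve=0$ if $b_5\in E_y$.

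Each vector is subject to at most one linear equation. By \eqref{eq:labels} such an equation has at least two nonzero coefficients, so the solutions with the prescribed support are Zariski dense in the hyperplane it defines. Hence $V(\K)\ne\varnothing$, and we have the following two facts, the second being a case of the first.
\begin{enumerate}
	\item[(i)] If a nonzero linear form vanishes on all allowed choices at some step, then an equation is imposed at that step, and the form is proportional to it.
	\item[(ii)] If $\varnothing\ne J\subseteq I_a\cap I_\eta$ and $\sum_{i\in J}a_i\eta_i$ vanishes on $V(\K)$, then $a_5\in E_y$ and $J=I_a\cap I_\eta$.
\end{enumerate}
Suppose that $g_v$ vanishes on $V(\K)$, where $v\in Q\cap\lozenge(y)$. It is a nonzero polynomial by \eqref{eq:labels}, and $v\notin E_y$. So (i) rules out $v\in\{a_5,a_6,b_5\}$.

Suppose that $v=b_6$, and put $J=I_b\cap I_\xi\ne\varnothing$. Apply (i) to $\vb\cdot\vx$ as a form in $\vx$. We find that $a_6\in E_y$, that $J=I_a\cap I_\xi$, and that $(a_i)_{i\in J}$ is proportional to $(b_i)_{i\in J}$ at every point of $V(\K)$. Viewing it as a form in $\vb$, we find that $b_5\in E_y$ and $J=I_b\cap I_\eta$. The equation $\vb\cdot\ve=0$ now gives $\sum_{i\in J}a_i\eta_i=0$. By (ii), $a_5\in E_y$ and $J=I_a\cap I_\eta$, contradicting Lemma~\ref{lem:three}.

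Hence $v=c_{kl}$ for some $k,l\le4$; let $i,j$ be the other two indices. Since $V(\K)$ is stable under rescaling $\vx$, the two parts
\[
	f=\xi_k\eta_l-\xi_l\eta_k,\qquad f'=a_ib_j-a_jb_i
\]
of $g_v$ vanish on it separately. As always, variables outside $S$ are set to zero. If $f$ is not the zero polynomial, then it cannot be a monomial, so $k,l\in I_\xi\cap I_\eta$. By (i), $a_6\in E_y$ and $f$ is proportional to $\va\cdot\vx$ as a form in $\vx$. This means that $I_a\cap I_\xi=\{k,l\}$ and $a_k\eta_k+a_l\eta_l=0$. Applying (ii), and arguing in the same way for $f'$ as a form in $\vb$, we obtain
\begin{align*}
	f\ne0\quad&\Longrightarrow\quad a_5,a_6\in E_y\ \text{ and }\ I_a\cap I_\eta=I_a\cap I_\xi=\{k,l\},\\
	f'\ne0\quad&\Longrightarrow\quad a_5,b_5\in E_y\ \text{ and }\ I_a\cap I_\eta=I_b\cap I_\eta=\{i,j\}.
\end{align*}
The two conclusions are incompatible, so exactly one of $f,f'$ is nonzero. If it is $f$, the edges in $S$ labeled $v$, $a_5$ or $a_6$ are precisely those of the hexagon $(a_k,\xi_k,\eta_l,a_l,\xi_l,\eta_k)$. If it is $f'$, the edges in $S$ labeled $v$, $a_5$ or $b_5$ are precisely those of the hexagon $(\eta_i,b_i,a_j,\eta_j,b_j,a_i)$. In both cases Lemma~\ref{lem:hexagon} applies.
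\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Example~\ref{ex:special} describes the strata of $\Qnr$ and $Q_1$. Let $Q$ be equivalent to neither, and choose $y$ as at the start of this section. By Proposition~\ref{prop:skew} and Lemma~\ref{lem:three}, we may assume $E_y\subseteq\{a_5,a_6,b_5\}$. Among these three equations, $\vx$ appears only in $g_{a_6}$ and $\vb$ only in $g_{b_5}$, so the order $a_6,b_5,a_5$ restricts to a leaf order on $E_y$. By Lemma~\ref{lem:leaf}, $V$ and $\cM_Q$ are open subschemes of a split torus over $\Z$.

Let $\K$ be an infinite field. By Proposition~\ref{prop:nonzero}, $V_\K$ is nonempty, and each condition $g_v\ne0$ with $v\in Q\cap\lozenge(y)$ defines a nonempty open subset of it. Finitely many nonempty open subsets of a split torus over $\K$ have a common $\K$-point, so $\cM_Q(\K)\ne\varnothing$. As $\K$ may have any characteristic, all fibers of $\cM_Q$ are nonempty.

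Thus every matroid not equivalent to $\Qnr$ has a stratum that is open in a split torus and has nonempty fibers. Such a scheme is smooth, irreducible and rational, and has points over every infinite field. The dimension formula follows from Lemma~\ref{lem:leaf}, applied to any chart with a leaf order.
\end{proof}

\begin{remark}
The proof shows that every $(E_6,P_6)$--matroid has a chart with at most three equations. Outside the orbit of $Q_1$, the rule at the start of \S\ref{sec:proof} always selects a chart with a leaf order.
\end{remark}

\section*{AI disclosure}

This paper was written by the AI model Claude. No computer calculation was used to find or to check the proofs.

\end{document}
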